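\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hy}{\hat{y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Upr}{\mathcal{U}^{\mathrm{pr}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Frac}{\operatorname{Frac}}
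\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}

\begin{document}

\title[Generic bases with arbitrary coefficients]
{Generic bases for upper cluster algebras\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a quiver which admits a reddening sequence, and let $W$ be a
non-degenerate potential on $Q$. We show that the generic Caldero-Chapoton
functions of $(Q,W)$ form a basis of the upper cluster algebra for every choice
of geometric coefficients, with no condition on the rank of the exchange matrix.
More generally, for a skew-symmetrizable matrix with a reddening sequence, the
upper cluster algebra commutes with specialization of coefficients. Thus the
middle and the upper cluster algebra coincide. The proof combines a study of
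divisorial valuations with a characterization of the $g$-vectors of cluster
monomials as the minimal points for finitely many dominance orders.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\parskip2mm


\section{Introduction and main results}\label{sec:intro}

\subsection{}
Gei{\ss}, Leclerc and Schr\"oer \cite[Theorem~5]{GLS} constructed a basis of the
coefficient-free cluster algebra attached to a unipotent cell of a symmetric
Kac-Moody group. Its elements are generating functions of Euler characteristics
of quiver Grassmannians, evaluated at generic modules over a Jacobian algebra.
They asked whether the same recipe works for other cluster algebras. Plamondon
\cite{P} showed that in general these functions lie only in the upper cluster
algebra, so this is the algebra which they should be expected to span.

Qin \cite{Q} proved that they are a basis of the upper cluster algebra under two
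assumptions: the quiver has a reddening sequence, and the extended exchange matrix
has full rank. The second assumption excludes many algebras of interest, for
example all coefficient-free cluster algebras of odd rank. The first aim of this
paper is to remove it. The second aim is to show that the reason has nothing to do
with a particular basis: the upper cluster algebra itself commutes with
specialization of coefficients. Our third aim is to characterize the $g$-vectors of
cluster monomials by an extremal property. This is needed in the proof and may be
of independent use.

\subsection{}\label{ssec:generic}
Let $\tB=(b_{ij})$ be an $m\times n$ integer matrix whose upper $n\times n$ block
$B$ is skew-symmetrizable. We write $\cU(\tB)$ for its upper cluster algebra over
the ground ring
\[
\Z\mathbb{P}:=\Z[x_{n+1}^{\pm1},\ldots,x_m^{\pm1}],
\]
and we put $\hy_k:=\prod_{i=1}^m x_i^{b_{ik}}$. Reddening sequences are recalled in
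Section~\ref{ssec:fullrank}. Their existence depends only on $B$.

Suppose that $B$ is skew-symmetric and has a reddening sequence. Let $Q$ be the
quiver with $\max(b_{ij},0)$ arrows from $j$ to $i$, and let $W$ be a non-degenerate
potential on $Q$ over $\C$, see \cite{DWZ}. The Jacobian algebra $\cE$ of $(Q,W)$ is
finite-dimensional. For an $\cE$-module $Y$ set
\[
\psi_Y:=x^{g_Y}\sum_{e\in\N^n}\chi(\Gr_e(Y))\,\hy^e,\qquad
(g_Y)_k:=\dim\Ext^1_\cE(S_k,Y)-\dim\Hom_\cE(S_k,Y),
\]
where $S_1,\ldots,S_n$ are the simple modules. An irreducible component $\cZ$ of a
variety of $\cE$-modules is \emph{strongly reduced} if the orbit of a generic
$Y\in\cZ$ has codimension $\dim\Hom_\cE(\tau^{-1}Y,Y)$ in $\cZ$. Let $\psi_\cZ$ be
the generic value of $\psi$ on $\cZ$. Following \cite{GLS}, let $\cG(Q,W,\tB)$ be the
family of all functions $x^a\psi_\cZ$, where $\cZ$ is strongly reduced and
$a\in\N^n$ vanishes on the support of the dimension vector of $\cZ$. These are the
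\emph{generic Caldero-Chapoton functions}.

\begin{THM}\label{THM1}
Let $Q$ be a quiver with a reddening sequence, and let $W$ be a non-degenerate
potential on $Q$. For every extension $\tB$ of the matrix of $Q$, the family
$\cG(Q,W,\tB)$ is a $\Z\mathbb{P}$-basis of $\cU(\tB)$.
\end{THM}

The quivers of \cite{GLS} have reddening sequences. For them, with trivial
coefficients, Theorem~\ref{THM1} concerns the same family as
\cite[Theorem~5]{GLS}, and the two results together say that the cluster algebra
equals its upper cluster algebra.

Let us describe what was known without the full rank assumption.
Gei{\ss}, Labardini-Fragoso and Schr\"oer \cite{GLFS} proved linear independence when
$\Ker(B)\cap\N^n=0$, and they obtained the basis property for surfaces with at least
two marked points on the boundary. Cheung, Magee, Mandel and Muller
\cite[Theorem~3.10]{CMMM} showed that theta functions stay linearly independent when
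coefficients are specialized. Building on this and on \cite{Q}, Fei
\cite[Theorem~D]{F} recently proved, under the reddening assumption and for arbitrary
geometric coefficients, that generic characters form a basis of the \emph{middle}
cluster algebra, which is the span of the theta functions. His result includes a
large class of skew-symmetrizable matrices. It gives a basis of $\cU(\tB)$ when the
middle and upper algebras agree, for instance if $\tB$ has full rank or if the cluster
algebra equals $\cU(\tB)$. Thus the new part of Theorem~\ref{THM1} is that the generic
functions span $\cU(\tB)$.

\subsection{}
Let $\Upr$ be the upper cluster algebra of $B$ with principal coefficients
$y_1,\ldots,y_n$, over $\Z[y^{\pm1}]$. We regard $\Z\mathbb{P}$ as a
$\Z[y^{\pm1}]$-algebra via $y_k\mapsto\prod_{i>n}x_i^{b_{ik}}$.
Theorem~\ref{THM1} is a consequence of the following result.

\begin{THM}\label{THM2}
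Suppose that the skew-symmetrizable matrix $B$ has a reddening sequence. For every
extension $\tB$ of $B$, specialization of coefficients is an isomorphism
\[
\Upr\otimes_{\Z[y^{\pm1}]}\Z\mathbb{P}\longrightarrow\cU(\tB).
\]
\end{THM}

Hence every $\Z[y^{\pm1}]$-basis of $\Upr$ specializes to a basis of $\cU(\tB)$. This
applies to the theta basis of Gross, Hacking, Keel and Kontsevich \cite{GHKK}. So the
middle and upper cluster algebras coincide, and the bases of \cite[Theorem~D]{F} are
always bases of $\cU(\tB)$. In the language of \cite{GHKK}, the full Fock-Goncharov
conjecture holds for the $\mathcal{A}$-variety. This is stated in
\cite[Proposition~0.14]{GHKK} under an additional convexity assumption. For the
cluster varieties of surfaces with at least two punctures it was proved by Li
\cite{L}, using skein algebras.

The hypothesis of Theorem~\ref{THM2} cannot simply be omitted. For the Markov quiver,
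the full Fock-Goncharov conjecture holds with principal coefficients and fails with
trivial coefficients \cite[Theorems~1.1 and~1.3]{Z}. We make no claim about matrices
without a reddening sequence.

\subsection{}\label{ssec:introdom}
Now let $\tB$ have full rank. A \emph{tropical point} $g$ is a family of vectors
$g^t\in\Q^m$, one for each seed $t$, related by the mutation rule for $g$-vectors. We
call $g$ a \emph{cluster point} if the first $n$ coordinates of some $g^t$ are
non-negative. Qin's \emph{dominance order} at $t$ is defined by $a\preceq_t b$ if
$a-b\in\tB^t\Q^n_{\ge0}$. For a non-empty finite set $S$ of seeds put
\[
P_S(h):=\{g\mid g^t\preceq_t h^t\text{ for all }t\in S\}.
\]
Sets of this kind were introduced in \cite{Q} and computed in rank two in \cite{RS}.

\begin{THM}\label{THM3}
Suppose that $\tB$ has full rank and that $B$ has a reddening sequence. A tropical
point $g$ is a cluster point if and only if $P_S(g)=\{g\}$ for some finite set $S$.
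\end{THM}

The ``only if'' part is essentially contained in \cite{Q}. We prove the converse by
following the solutions of a linear optimization problem along a segment, in the
spirit of the convex hull construction of Epstein and Penner \cite{EP}.

\subsection{}
Here is the plan. Section~\ref{sec:reminder} collects known results, and
Theorem~\ref{THM3} is proved in Section~\ref{sec:dominance}. In
Section~\ref{sec:fibres} we show that the specializations $R$ of $\Upr$ over a field
of characteristic $0$ are normal domains, provided $B$ has no zero column. By
induction on $n$, Theorem~\ref{THM2} then reduces to the statement that no divisor of
$\Spec(R)$ lies in the zero set of all cluster variables. In
Section~\ref{sec:divisors} we show that such a divisor would prevent a certain degree
from being the degree of a cluster monomial. This contradicts a corollary of
Theorem~\ref{THM3}.

\subsection{Notation}
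We write $[a]_+:=\max(a,0)$, $e_i$ for the standard basis vectors,
$e_J:=\sum_{i\in J}e_i$, $|a|:=\sum_i a_i$, and $\langle-,-\rangle$ for the standard
scalar product. Inequalities between vectors are meant componentwise. The first $n$
coordinates of a vector in $\Q^m$ are called \emph{mutable}. A vector is
\emph{frozen} if its mutable coordinates vanish. The term \emph{cluster variable}
always refers to a mutable variable.


\section{Reminder on upper cluster algebras}\label{sec:reminder}

\subsection{Mutations}
Seeds are indexed by the vertices $t$ of the $n$-regular tree, with initial vertex
$t_0$. They have matrices $\tB^t$, $B^t$ and variables $x_{i;t}$, $\hy_{k;t}$. When one
seed $t$ is fixed we drop it from the notation, and a prime refers to its mutation
$t'$ in direction $l$. By \cite{FZ} we have $\hy'_l=\hy_l^{-1}$ and
\begin{equation}\label{eq:mut}
x_lx_l'=(1+\hy_l)\prod_{i=1}^m x_i^{[-b_{il}]_+},\qquad
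\hy_k'=\hy_k\,\hy_l^{[b_{lk}]_+}(1+\hy_l)^{-b_{lk}}\quad(k\ne l).
\end{equation}
For a sign $\eps$ define involutions $E_\eps$ of $\Q^m$ and $F_\eps$ of $\Q^n$ by
\begin{align*}
E_\eps e_l&=-e_l+\textstyle\sum_{i=1}^m[\eps b_{il}]_+e_i, & E_\eps e_i&=e_i\quad(i\ne l),\\
F_\eps e_l&=-e_l, & F_\eps e_k&=e_k+[-\eps b_{lk}]_+e_l\quad(k\neq l).
\end{align*}
Then $\tB'=E_\eps\tB F_\eps$ for both signs. The greatest common divisor of a column
of $B^t$ does not depend on $t$. A vertex $k$ is \emph{isolated} if the $k$th column
of $B$ is zero.

A tropical point satisfies $g^{t'}=E_\eps g^t$, where $\eps g^t_l\ge0$. Equivalently,
\begin{equation}\label{eq:trop}
g^{t'}=E_-\bigl(g^t+[g^t_l]_+\tB e_l\bigr).
\end{equation}
We denote the piecewise linear bijection $g^t\mapsto g^s$ by $\phi_{s,t}$. It commutes
with translation by frozen vectors.

\subsection{Full rank}\label{ssec:fullrank}
In this subsection $\tB$ has full rank. An element of $\cU(\tB)$ is \emph{pointed} at
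$a\in\Z^m$ in the seed $t$ if it equals $x_t^aF(\hy_t)$ for a polynomial $F$ with
constant term $1$. For two seeds $s,t$ there is a matrix $G=G^s_t\in\GL_m(\Z)$ such
that $x_{i;t}$ is pointed at $Ge_i$ in $s$. It agrees with $\phi_{s,t}$ on the vectors
with non-negative mutable coordinates. Let $\bar G$ be its upper left $n\times n$
block, let $C=C^s_t\in\GL_n(\Z)$ be the matrix of $c$-vectors, and let $D$ be a
positive diagonal matrix such that $DB$ is skew-symmetric. By \cite{FZ,NZ,GHKK},
\begin{equation}\label{eq:GC}
G\tB^t=\tB^sC,\qquad \bar G^TDC=D,
\end{equation}
and the columns of $C$ and the rows of $\bar G$ are \emph{sign-coherent}, that is,
each of them is $\ge0$ or $\le0$.

A sequence of mutations from $s$ to $t$ is \emph{reddening} if $-C^s_t$ is a
permutation matrix. Then $-\bar G$ is a permutation matrix too, and we write
$t=s[1]$ and $s=t[-1]$. If $B$ has a reddening sequence, then seeds $t[1]$ and
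$t[-1]$ exist for every $t$, and every principal submatrix of every $B^t$ has a
reddening sequence. These facts are due to Muller \cite[Section~3]{M}; for
skew-symmetrizable matrices see also \cite{CL1,Q}. \emph{From now on we always assume
that $B$ has a reddening sequence.}

\begin{Thm}[{\cite[Theorems~1.2.1 and~1.2.3]{Q}}]\label{thm:qin}
The algebra $\cU(\tB)$ has a $\Z$-basis $(X_g)$, indexed by the integral tropical
points, such that $X_g$ is pointed at $g^t$ in every seed $t$, and
$X_{g+z}=x^zX_g$ for frozen $z$. If the mutable coordinates of $g^t$ are
non-negative, then $X_g=x_t^{g^t}$. If $B$ is skew-symmetric, the products of the
generic Caldero-Chapoton functions with the frozen Laurent monomials form such a
basis.
\end{Thm}

In \cite{Q} the generic functions are defined by generic presentations. They agree
with those of Section~\ref{ssec:generic} by \cite[Theorem~1.2]{P}. We fix a basis as
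in Theorem~\ref{thm:qin}. The next two lemmas also go back to \cite{Q}.

\begin{Lem}\label{lem:product}
If $X_f$ occurs in $X_gX_h$, then $f^t\preceq_t g^t+h^t$ for all $t$. For each $t$,
the element $X_f$ with $f^t=g^t+h^t$ occurs with coefficient $1$.
\end{Lem}

\begin{proof}
If $f^t$ is $\preceq_t$-maximal among the points which occur, then the monomial
$x_t^{f^t}$ does not cancel and is maximal in $X_gX_h$. This product is pointed at
$g^t+h^t$.
\end{proof}

\begin{Lem}\label{lem:top}
Let $t=s[1]$ and $G=G^s_t$. There is a piecewise linear map $d$ from the tropical
points to $\Q^n_{\ge0}$ such that
\[
g^s=G\bigl(g^t+\tB^td(g)\bigr).
\]
It depends only on the mutable coordinates of $g^t$, and it vanishes exactly when
these are non-negative. If $g^t=a+\tB^te$ and $g^s\preceq_sG(a+\tB^tb)$ with
$a\in\Q^m$ and $b,e\in\Q^n$, then $e+d(g)\le b$.
\end{Lem}

\begin{proof}
By \eqref{eq:GC} we have $G\tB^t=-\tB^s\Pi$ for a permutation matrix $\Pi$. Let $g$ be
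integral, and write $X_g=x_t^{g^t}F(\hy_t)$. In the seed $s$, the monomial
$x_t^{g^t}\hy_t^e$ is $x_s^{Gg^t}\hy_s^{-\Pi e}$ times a power series in $\hy_s$ with
constant term $1$. Since $X_g$ is pointed in $s$, the polynomial $F$ has a unique
maximal exponent $d(g)$, and the displayed formula holds. The formula shows that $d$
extends as claimed. We have $d(g)=0$ if and only if $X_g$ is a Laurent monomial in
$x_t$. A Laurent monomial lies in $\cU(\tB)$ if and only if its mutable exponents are
non-negative, as one sees from the adjacent seeds. Finally,
$g^s-G(a+\tB^tb)=\tB^s\Pi(b-e-d(g))$.
\end{proof}

\subsection{Specialization of coefficients}
With principal coefficients we have $\hy_{k;t}=y_{k;t}x_t^{B^te_k}$, where $y_{k;t}$
is a Laurent monomial in $y$ and $x_t$ now stands for the $n$ cluster variables. For
$g\in\Z^n$ let $X_g\in\Upr$ be the basis element pointed at $(g,0)$ in $t_0$. These
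elements form a $\Z[y^{\pm1}]$-basis of $\Upr$.

For a commutative ring $A$ and $\eta\in(A^\times)^n$ let
\[
R_\eta:=\Upr\otimes_{\Z[y^{\pm1}]}A,\qquad y_k\mapsto\eta_k.
\]
We keep the names $X_g$, $x_{i;t}$, $\hy_{k;t}$ after specialization. Inverting the
variables of the cluster $x_t$ in $R_\eta$ gives the Laurent ring $A[x_t^{\pm1}]$.
Suppose that $A$ is a domain and that $1+\eta_k\ne0$ for each isolated vertex $k$.
Then no exchange binomial vanishes, so these Laurent rings lie in a common field. Let
$\cU_\eta$ be their intersection. We will prove the following form of
Theorem~\ref{THM2}.

\begin{Thm}\label{thm:general}
Let $A$ be a factorial domain of characteristic $0$, and let $\eta\in(A^\times)^n$
with $1+\eta_k\ne0$ for each isolated vertex $k$. Then the natural map
$R_\eta\to\cU_\eta$ is an isomorphism.
\end{Thm}


\section{Minimal points for dominance orders}\label{sec:dominance}

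In this section $\tB$ has full rank.

\subsection{Freezing}
Let $g$ be a cluster point. Choose a seed $u$ such that the mutable coordinates of
$g^u$ are non-negative, and let $I$ be the set of indices where they are positive. The
\emph{link} consists of the seeds obtained from $u$ by mutations in directions outside
$I$. These are the seeds of the pattern in which the vertices of $I$ are frozen. For
that pattern $g$ is frozen, so $g^r=g^u$ for all $r$ in the link.

The seed $r$ in the next lemma is the Bongartz completion studied in \cite{CL2,CGY}.
We include a proof, since we need property~(i).

\begin{Lem}\label{lem:bongartz}
For every seed $s$ there is a seed $r$ in the link such that
\begin{itemize}
\item[(i)] $\phi_{s,r}$ is linear on a neighbourhood of $g^r$, and hence equals
$G^s_r$ there;
\item[(ii)] the columns $c_j$ of $C^s_r$ with $j\notin I$ are non-negative.
\end{itemize}
\end{Lem}

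\begin{proof}
For $s=u$ take $r=u$. Suppose that $r$ works for $s$, and let $s'$ be the mutation of
$s$ in direction $l$. Put $G=G^s_r$ and $C=C^s_r$. We have
$g^s_l=\sum_{k\in I}G_{lk}g^u_k$. By sign-coherence, $g^s_l=0$ if and only if
$G_{lk}=0$ for all $k\in I$.

Assume first that $g^s_l\ne0$. Then $\phi_{s',s}$ equals some $E_\eps$ near $g^s$, so
(i) holds for $(s',r)$, and $C^{s'}_r=F_\eps C$ by \eqref{eq:GC}. Let $j\notin I$. If
$c_j$ were a multiple of $e_l$, the second equation in \eqref{eq:GC} would give
$G_{lk}=0$ for all $k\ne j$, which is false. So $c_j$ has a positive entry outside
position $l$. This entry is not changed by $F_\eps$, and sign-coherence gives
$F_\eps c_j\ge0$.

Now assume that $g^s_l=0$. By \eqref{eq:GC} we have $e_l=\sum_ja_jc_j$, where the
integer $a_j$ is a positive multiple of $G_{lj}$. The $a_j$ are sign-coherent and
vanish on $I$, and $c_j\ge0$ for $j\notin I$. Hence $c_j=e_l$ for one index
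$j\notin I$, and $G_{lj}$ is the only non-zero entry in row $l$ of $G$. This entry is
positive and $G$ is unimodular, so it equals $1$. Thus
\[
(Gh)_l=h_j\quad\text{for all }h\in\Q^m,\qquad G\tB^re_j=\tB^se_l.
\]
Let $r'$ be the mutation of $r$ in direction $j$. We mark the involutions of the two
mutations by superscripts $s$ and $r$. The displayed identities and \eqref{eq:trop}
show that $\phi_{s',r'}=E^s_-GE^r_-$ near $g^{r'}$. This is~(i). By \eqref{eq:GC} we
get $C^{s'}_{r'}=F^s_-CF^r_-$. The $j$th column of this matrix is $e_l$. For $i\ne j$,
its $i$th column agrees with $c_i$ outside position $l$, and $c_i$ is not a multiple
of $e_l=c_j$. So (ii) follows again from sign-coherence.
\end{proof}

\subsection{An optimization problem}
Suppose that $S$ contains two seeds $u$ and $u[-1]$, and let $d$ be the map of
Lemma~\ref{lem:top} for this pair. For $g\in P_S(h)$ write $g^t=h^t+\tB^tn_t$. The
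lemma gives
\begin{equation}\label{eq:bound}
0\le n_u\le d(h).
\end{equation}
We call $\sum_{t\in S}|n_t|$ the \emph{depth} of $g$ below $h$. By \eqref{eq:bound},
$P_S(h)$ is a finite union of rational polytopes on each of which the depth is affine.
So the depth attains a maximum $\lambda(h)$. A point where it is attained is
\emph{optimal} for $h$. An optimal point $g$ satisfies $P_S(g)=\{g\}$, since any other
point of $P_S(g)$ would be deeper. Note that $\lambda(ah)=a\lambda(h)$ for $a>0$.

\begin{Lem}\label{lem:segment}
Let $(h_\tau)$, $\tau\in[0,1]\cap\Q$, be a segment of tropical points in the
coordinates of some seed. Then $[0,1]$ can be divided into finitely many closed
intervals with rational ends, on each of which $\lambda(h_\tau)$ and all $h_\tau^t$
with $t\in S$ are affine functions of $\tau$.
\end{Lem}

\begin{proof}
We may assume that the $h^t_\tau$ with $t\in S$ are affine. Let $h,h'$ lie on the
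segment and have optimal points $g,g'$. Let $a,b$ be positive integers such that $ag$
and $bg'$ are integral. By Lemma~\ref{lem:product}, any $X_f$ occurring in
$X_{ag}X_{bg'}$ satisfies $f\in P_S(ah+bh')$, with depth at least
$a\lambda(h)+b\lambda(h')$. Hence $\lambda(h_\tau)$ is concave.

The pairs $(\tau,g)$ with $g\in P_S(h_\tau)$ form a finite union of rational
polytopes on which the depth is affine. Its image under
$(\tau,g)\mapsto(\tau,\text{depth})$ is a finite union of rational polytopes in the
plane, and the upper boundary of the image is the graph of $\lambda(h_\tau)$. By
concavity this is also the upper boundary of the convex hull, which is a rational
polygon.
\end{proof}

\subsection{Proof of Theorem~\ref{THM3}}
If the mutable coordinates of $g^u$ are non-negative and $S$ contains $u$ and $u[-1]$,
then $P_S(g)=\{g\}$ by \eqref{eq:bound}.

We prove the converse by induction on $n$, for all $\tB$ of full rank. The case $n=0$
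is trivial. Suppose that $P_S(g)=\{g\}$. This remains true if $S$ is enlarged. Frozen
points are cluster points, so we assume that $g$ is not frozen. The proof has three
steps.

\noindent{\rm(i)}
\emph{There are $t\in S$ and $0\ne w\in\Q^n$ with $\langle w,B^te_j\rangle\ge0$ for
all $j$ and $\langle w,g^t\rangle\ge0$.}
Here $w$ is paired with the mutable coordinates. If $B$ is singular, take any
$t\in S$ and a non-zero $w\in\Ker((B^t)^T)$ of suitable sign. If $B$ is invertible,
write $g^t=z-\tB^tp^t$ with $z$ frozen and $p^t\in\Q^n$. The vector $z$ does not
depend on $t$, because $E_\eps z=z$ and $E_\eps\tB=\tB'F_\eps$. Since
$z\notin P_S(g)$, we have $p^t_j<0$ for some $t\in S$ and some $j$. Let $w$ be the
$j$th row of $(B^t)^{-1}$.

\noindent{\rm(ii)}
Choose $i$ and a sign such that $\langle w,\pm e_i\rangle>0$, and define $h_1$ by
$h_1^t=\pm e_i$. This is a cluster point, as one sees in the seed $t$ or $t[1]$.
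Enlarge $S$ by a pair of seeds as in the first paragraph, so that
$P_S(h_1)=\{h_1\}$. Define $h_\tau$ by
\[
h_\tau^t=(1-\tau)g^t+\tau h_1^t.
\]
For $\tau>0$, every $f\in P_S(h_\tau)$ satisfies
$\langle w,f^t\rangle\ge\langle w,h_\tau^t\rangle>0$, so it is not frozen. The only
optimal point for $h_1$ is $h_1$, and the only optimal point for $h_0$ is $g$.
Subdivide the segment as in Lemma~\ref{lem:segment} and move from $\tau=1$ to
$\tau=0$. We see that it is enough to prove the following statement.

\noindent{\rm(iii)}
\emph{Let $h,h'$ be the ends of one piece, with optimal points $f,f'$. If $f$ is a
cluster point which is not frozen, then $f'$ is a cluster point.}

After rescaling we may assume that $f$ and $f'$ are integral. Let $N\ge1$. By the
choice of the pieces, the vectors $Nh^s+h'^s$ with $s\in S$ are the coordinates of one
tropical point $Nh+h'$, and $\lambda(Nh+h')=N\lambda(h)+\lambda(h')$. Suppose that
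$X_q$ occurs in $X_{Nf}X_{f'}$. Then $q^s\preceq_sNf^s+f'^s$ for all $s\in S$. If one
of these inequalities were strict, the depth of $q$ below $Nh+h'$ would exceed
$\lambda(Nh+h')$. Therefore only one point $q=q_N$ occurs, it is optimal for $Nh+h'$,
and
\begin{equation}\label{eq:factor}
X_{Nf}X_{f'}=X_{q_N}.
\end{equation}
In particular $P_S(q_N)=\{q_N\}$. By pointedness, $q_N^r=Nf^r+f'^r$ for every seed
$r$.

Consider the link of $f$, with its non-empty set $I$ of newly frozen vertices. For
$s\in S$ let $r(s)$ be the seed given by Lemma~\ref{lem:bongartz}. We claim that in
the frozen pattern we have $P_{r(S)}(f')=\{f'\}$. Suppose that $f''\ne f'$ lies in
this set. Then for $s\in S$ and $r=r(s)$ we have $f''^r-f'^r=\tB^rn_s$, where
$n_s\ge0$ vanishes on $I$. As $f$ is frozen in the link, there is a tropical point
$q'_N$ with coordinates $Nf^r+f''^r$ in all seeds $r$ of the link. For large $N$,
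Lemma~\ref{lem:bongartz} and \eqref{eq:GC} give
\[
(q'_N)^s-q_N^s=G^s_r\tB^rn_s=\tB^sC^s_rn_s\in\tB^s\Q^n_{\ge0}\qquad(s\in S,\ r=r(s)).
\]
So $q'_N\in P_S(q_N)$ and $q_N'\neq q_N$, a contradiction.

The frozen pattern has full rank and a reddening sequence. By induction there is a
seed $r$ in the link such that the mutable coordinates of $f'^r$ outside $I$ are
non-negative. For large $N$ all mutable coordinates of $q_N^r$ are then non-negative.
So $X_{q_N}$ and $X_{Nf}$ are Laurent monomials in $x_r$, and \eqref{eq:factor} gives
$X_{f'}=x_r^{f'^r}$. This monomial lies in $\cU(\tB)$, so its mutable exponents are
non-negative. Thus $f'$ is a cluster point. \qed

\subsection{Degrees of cluster monomials}\label{ssec:degrees}
Let $\Gamma:=\Q^n/B\Q^n$. We grade $\Upr$ by $\Gamma$, letting $\deg x_i$ be the class
of $e_i$ and $\deg y_k=0$. All $\hy_{k;t}$ have degree $0$, all cluster variables are
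homogeneous, and $\deg X_g$ is the class of $g$. For each seed $t$, the map
$e_i\mapsto\deg x_{i;t}$ identifies $\Q^n/B^t\Q^n$ with $\Gamma$. The grading passes to
every $R_\eta$.

\begin{Cor}\label{cor:degrees}
Every $\gamma\in\Gamma$ is a non-negative rational linear combination of the degrees
of the variables of a single cluster.
\end{Cor}

\begin{proof}
Take principal coefficients and $S=\{t_0,t_0[-1]\}$. Choose a tropical point $h$ such
that the mutable part of $h^{t_0}$ represents $\gamma$, and let $g$ be optimal for $h$.
The mutable part of $g^{t_0}$ also represents $\gamma$. By Theorem~\ref{THM3}, for
some $N>0$ the element $X_{Ng}$ is a cluster monomial times a frozen monomial, and it
has degree $N\gamma$.
\end{proof}


\section{The specialized algebras are normal}\label{sec:fibres}

\subsection{A toric degeneration}
The following argument is a variant of the degenerations used in
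\cite[Section~8]{GHKK}.

\begin{Prop}\label{prop:CM}
The $A$-algebra $R_\eta$ is finitely generated. If $A$ is a field, then $R_\eta$ is
reduced and Cohen-Macaulay.
\end{Prop}

\begin{proof}
Let $d$ be the map of Lemma~\ref{lem:top} for $t=t_0$, and put $\delta(g):=|d(g)|$ for
$g\in\Z^n$. By Lemmas~\ref{lem:product} and~\ref{lem:top},
\[
X_gX_h=\sum_{e\in\N^n}c_e\,y^eX_{g+h+Be},
\]
where $c_0=1$, and $c_e\ne0$ implies $|e|+\delta(g+h+Be)\le\delta(g)+\delta(h)$. So
$\delta$ extends to a convex piecewise linear function on $\R^n$. Its domains of
linearity form a complete rational fan $\Sigma$. The cones of $\Sigma$ contain no
lines, because $\delta\ge0$ and $\delta$ vanishes only on the positive orthant.

Let $R_{\le i}$ be the span of the $X_g$ with $\delta(g)\le i$. In the associated
graded algebra, $X_gX_h=X_{g+h}$ if $g$ and $h$ lie in a common cone of $\Sigma$, and
$X_gX_h=0$ otherwise. Thus it is the toric face ring $A[\Sigma]$. This ring is finitely
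generated. Over a field it is reduced, and it is Cohen-Macaulay because $\Sigma$
subdivides a sphere \cite[Lemma~4.6]{St}.

Finite generation and reducedness pass to $R_\eta$. In the Rees algebra
$\mathcal{R}=\bigoplus_{i\ge0}R_{\le i}z^i$, the element $z$ is a non-zero divisor with
quotient $A[\Sigma]$. So $\mathcal{R}$ is Cohen-Macaulay at all primes containing $z$.
Its non-Cohen-Macaulay locus is defined by a homogeneous ideal, and every proper
homogeneous ideal lies in a prime containing $z$. Hence $\mathcal{R}$ is
Cohen-Macaulay, and so is $\mathcal{R}[z^{-1}]=R_\eta[z^{\pm1}]$.
\end{proof}

\subsection{Two invariant forms}\label{ssec:forms}
Fix a positive integer diagonal matrix $D'$ proportional to $D^{-1}$, and put
$\omega^t:=B^tD'$. This matrix is skew-symmetric, and
$\Ker(\omega^t)=\Ker((B^t)^T)$. Let $A_\eps$ be the transpose of the upper left
$n\times n$ block of $E_\eps$. Thus $A_\eps^2=1$,
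\[
A_\eps e_l=-e_l,\qquad A_\eps e_k=e_k+[\eps b_{kl}]_+e_l\quad(k\ne l),\qquad
\omega'=A_\eps^T\omega A_\eps.
\]
Differentials are taken relative to the coefficient ring. The forms
\[
\vol:=\dlog x_1\wedge\cdots\wedge\dlog x_n,\qquad
\Omega:=\sum_{i<j}\omega_{ij}\dlog x_i\wedge\dlog x_j
\]
do not depend on the seed, except for the sign of $\vol$. This follows from
\eqref{eq:mut}; see \cite{GSV} for $\Omega$. Therefore the operations
\begin{equation}\label{eq:brackets}
\frac{df_1\wedge\cdots\wedge df_n}{\vol}\qquad\text{and}\qquad
\frac{\Omega\wedge df_3\wedge\cdots\wedge df_n}{\vol}
\end{equation}
preserve the Laurent ring of every seed, and hence $\Upr$. They are derivations in
each argument, so they induce operations on $R_\eta$ and on its localizations. For
non-zero rational functions $h_1,\ldots,h_n$ we put
\[
\cJ(h_1,\ldots,h_n):=\frac{\dlog h_1\wedge\cdots\wedge\dlog h_n}{\vol}.
\]
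By a \emph{linear binomial} in a seed we mean an element $L=1-\xi x^\beta$, where
$\xi$ is a unit of the coefficient ring and $\beta\in\Z^n$ is primitive. We have
\begin{equation}\label{eq:dlog}
\dlog L=\frac{L-1}{L}\dlog x^\beta,\qquad
\cJ(L,x^{m_2},\ldots,x^{m_n})=\pm\frac{L-1}{L}
\end{equation}
if $\beta,m_2,\ldots,m_n$ is a basis of $\Z^n$.

\subsection{Valuations without jumps}
A family of vectors $a^t\in\Q^n$ is \emph{tropical} if for each mutation we have
$a^{t'}=A_\eps a^t$, where $\eps\langle a^t,Be_l\rangle\le0$. Equivalently, only the
$l$th coordinate changes, and
\[
a_l+a'_l=\min\Bigl(\sum_i[b_{il}]_+a_i,\ \sum_i[-b_{il}]_+a_i\Bigr).
\]

\begin{Lem}\label{lem:tropical}
A tropical family with $a^t\ge0$ for all $t$ is zero.
\end{Lem}

\begin{proof}
Fix $t$. Let $w$ be the monomial valuation on $\Q(x_t,y)$ with $w(x_{i;t})=a^t_i$ and
$w(y_k)=0$. The exchange relations are subtraction-free, so $w(x_{i;s})=a^s_i$ for
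all $s$. For each $i$, some variable of the cluster $t[1]$ has a Laurent expansion
containing $x_{i;t}^{-1}$ times a monomial in $y$. Its value is at most $-a^t_i$, so
$a^t_i=0$.
\end{proof}

Let $R_\eta$ be a domain, and let $\nu$ be a discrete valuation of its fraction field
with $\nu\ge0$ on $R_\eta$. Put
\[
v^t:=(\nu(x_{i;t}))_{1\le i\le n},\qquad I_t:=\{k\mid\nu(1+\hy_{k;t})>0\}.
\]
We say that $\nu$ \emph{jumps} at the vertices in $I_t$. Note that
$\nu(\hy_l)=\langle v,Be_l\rangle$, and that $\nu(\hy_l)=0$ for $l\in I_t$. For
$l\notin I_t$ we have $\nu(1+\hy_l)=\min(0,\nu(\hy_l))$. So \eqref{eq:mut} gives
\begin{equation}\label{eq:vmut}
v'=A_\eps v+[\nu(1+\hy_l)]_+\,e_l,\qquad\text{where }\eps\nu(\hy_l)\le0.
\end{equation}

\begin{Cor}\label{cor:nojump}
If $\nu$ has no jumps, then $v^t=0$ for all $t$. This is the case if every
$1+\hy_{k;t}$ is a product of linear binomials and $\nu(\cJ(h_1,\ldots,h_n))\ge0$ for
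all $h_1,\ldots,h_n$.
\end{Cor}

\begin{proof}
The first claim follows from \eqref{eq:vmut} and Lemma~\ref{lem:tropical}. Under the
second hypothesis, \eqref{eq:dlog} gives $\nu(L)\le0$ for each linear binomial $L$.
\end{proof}

\subsection{Integrality and normality}
For the specializations in Theorem~\ref{THM2}, the linear independence in the next
proposition also follows from \cite[Theorem~3.10]{CMMM}. We need it over fields of
every characteristic.

\begin{Prop}\label{prop:domain}
Assume that there are no isolated vertices, and let $\kk$ be a field. For every
$\eta\in(\kk^\times)^n$ the map $R_\eta\to\kk[x^{\pm1}]$ is injective. In other words,
the specialized $X_g$ are linearly independent.
\end{Prop}

\begin{proof}
We may enlarge $\kk$. Let $N$ be the product of the greatest common divisors of the
columns of $B$. We assume that $\kk$ is algebraically closed, that
$\eta_k=\zeta_k^N$, and that $u_1,\ldots,u_n\in\kk$ are algebraically independent over
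the subfield generated by the $\zeta_k$. Let $\cO:=\kk[z]_{(z)}$ and
$\tilde\eta_k:=(\zeta_k+u_kz)^N\in\cO^\times$. Then every $1+\hy_{k;t}$ is a product of
linear binomials over $\cO$.

The $X_g$ are linearly independent over $\kk_0[y^{\pm1}]$, where $\kk_0$ is the prime
field, as one sees from the terms of lowest degree in $y$. The $\tilde\eta_k$ are
algebraically independent over $\kk_0$. Hence $R_{\tilde\eta}$ embeds into
$\cO[x^{\pm1}]$. It is a Noetherian domain, and $R_{\tilde\eta}/(z)=R_\eta$ is reduced
by Proposition~\ref{prop:CM}. So its localization at a minimal prime $\fp$ of $(z)$ is
a discrete valuation ring with uniformizer $z$. Let $\nu$ be the valuation.

Since $dz=0$, the value $\cJ(h_1,\ldots,h_n)$ does not change if we multiply the $h_j$
by powers of $z$ to make them units at $\fp$. The first operation in
\eqref{eq:brackets} preserves the local ring, so $\nu(\cJ(h_1,\ldots,h_n))\ge0$. By
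Corollary~\ref{cor:nojump}, no $x_i$ lies in $\fp$. Thus the $x_i$ lie in no minimal
prime of the reduced ring $R_\eta$. They are non-zero divisors, and $R_\eta$ embeds
into its localization $\kk[x^{\pm1}]$.
\end{proof}

\begin{Prop}\label{prop:normal}
Assume that there are no isolated vertices, and let $\kk$ be algebraically closed of
characteristic $0$. Then $R:=R_\eta$ is a normal domain.
\end{Prop}

\begin{proof}
By Propositions~\ref{prop:CM} and~\ref{prop:domain} and Serre's criterion, it suffices
to show that $R_\fp$ is normal for each prime $\fp$ of height one. Suppose that it is
not. Let $\bar R$ be the normalization of $R$. Some prime $\bar\fp$ of $\bar R$ above
$\fp$ is minimal over the conductor. Let $\nu$ be its valuation, with valuation ring
$\cO_\nu$ and uniformizer $z$. Every derivation of $R$ preserves $\bar R$ by
Seidenberg's theorem \cite{Se}. It then preserves the conductor and its minimal
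primes, so it maps $z$ into $z\cO_\nu$.

Choose $f_2,\ldots,f_n\in R$ whose residues are a transcendence basis of the residue
field. Then $dz,df_2,\ldots,df_n$ is a basis of the differentials of $\cO_\nu$. The map
$f\mapsto df\wedge df_2\wedge\cdots\wedge df_n/\vol$ is a derivation of $R$. Hence
\[
\dlog z\wedge df_2\wedge\cdots\wedge df_n\in\cO_\nu\vol.
\]
Every form $\dlog h_1\wedge\cdots\wedge\dlog h_n$ is an $\cO_\nu$-multiple of the form
on the left. By Corollary~\ref{cor:nojump}, no $x_i$ lies in $\fp$. So $R_\fp$ is a
localization of $\kk[x^{\pm1}]$, a contradiction.
\end{proof}


\section{Divisors and cluster variables}\label{sec:divisors}

In Sections~\ref{ssec:jumps}--\ref{ssec:hidden} we keep the assumptions of
Proposition~\ref{prop:normal}. In particular $n\ge2$. We fix a prime $\fp$ of height
one in $R$, with normalized valuation $\nu$. Both operations \eqref{eq:brackets}
preserve $R_\fp$.

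\subsection{The structure of jumps}\label{ssec:jumps}

\begin{Lem}\label{lem:jumps}
Let $t$ be a seed with $I_t\ne\varnothing$.
\begin{itemize}
\item[(i)] There is a linear binomial $L=1-\xi x^\beta$ with $\nu(L)=1$ which divides
$1+\hy_k$ exactly once for each $k\in I_t$. For these $k$ we have $\nu(1+\hy_k)=1$, and
$\omega e_k$ is a non-zero multiple of $\beta$. Moreover $b_{kl}=0$ for $k,l\in I_t$.
\item[(ii)] The vector $\omega v$ is a rational multiple of $\beta$.
\end{itemize}
\end{Lem}

\begin{proof}
Write each $h_j$ as a unit of $R_\fp$ times a power of a uniformizer $z$. Since
$\dlog z\wedge\dlog z=0$, we get $\nu(\cJ(h_1,\ldots,h_n))\ge-1$. By \eqref{eq:dlog},
$\nu(L)\le1$ for each linear binomial $L$. Suppose that $L_1$ and $L_2$ have positive
value. If their exponents were linearly independent, then
$\cJ(L_1,L_2,x^{m_3},\ldots,x^{m_n})$ would have value $-2$ for suitable $m_j$. So the
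exponents agree up to sign. After multiplying $L_2$ by a unit of the Laurent ring of
value $0$, we may assume that they are equal. Then $L_1-L_2$ is a scalar multiple of
a monomial of value $0$, and therefore $L_1=L_2$.

For $k\in I_t$, the element $1+\hy_k$ is a product of distinct linear binomials of
non-negative value, whose common exponent is proportional to $Be_k$. This proves (i),
except for the last claim. That claim holds because $Be_l$ is proportional to $Be_k$,
whose $k$th entry is zero.

For (ii) we identify $m\in\Z^n$ with $\dlog x^m$, and we write $\iota$ for contraction
with $v$. Then $\iota\beta=\nu(x^\beta)=0$ and $\iota\Omega=-\omega v$. Let
$m_3,\ldots,m_n\in\Z^n$ and $\mu:=m_3\wedge\cdots\wedge m_n$. The functions
$h_j:=x^{m_j}L^{-\langle v,m_j\rangle}$ are units of $R_\fp$. Hence
\[
\Omega\wedge\dlog h_3\wedge\cdots\wedge\dlog h_n
=\Omega\wedge\mu+\frac{1-L}{L}\,\Omega\wedge\beta\wedge\iota\mu
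\]
lies in $R_\fp\vol$. Both wedge products on the right are integer multiples of
$\vol$, so $\Omega\wedge\beta\wedge\iota\mu=0$. The form
$\Omega\wedge\beta\wedge\mu$ has degree $n+1$ and vanishes. Contracting it gives
$\iota\Omega\wedge\beta\wedge\mu=0$. Since $\mu$ is arbitrary,
$\omega v\wedge\beta=0$.
\end{proof}

\subsection{Comparison with a grading}
We call $\fp$ \emph{hidden} if it contains all cluster variables.

\begin{Lem}\label{lem:cube}
Suppose that $\fp$ is hidden. For every seed $t$ there are a possibly empty subset
$J\subseteq I_t$ and a rational number $0<c\le1$ such that
$v^t-c\,e_J\in\Ker(\omega^t)$.
\end{Lem}

\begin{proof}
If $\omega v=0$, take $J=\varnothing$. Otherwise Lemma~\ref{lem:jumps} gives
$\omega e_k=\gamma_k\,\omega v$ with $\gamma_k\ne0$ for $k\in I_t$. In this case define
\[
J_t:=\{k\in I_t\mid\gamma_k>0\},\qquad a^t:=v^t-e_{J_t},\qquad
\rho_t:=1-\sum_{k\in J_t}\gamma_k.
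\]
Then $\omega a^t=\rho_t\,\omega v$. If $\rho_t\le0$, we can take $J=J_t$ and
$c=1/(1-\rho_t)$.

Call $t$ \emph{bad} if $\omega v\ne0$ and $\rho_t>0$. We have to show that no seed is
bad. Let $t$ be bad, let $t'$ be its mutation in direction $l$, and choose $\eps$ with
$\eps\nu(\hy_l)\le0$. We claim that $t'$ is bad and that $a^{t'}=A_\eps a^t$. Put
$q:=A_\eps^T\omega v\ne0$. The linear form $\langle-,Be_l\rangle$ vanishes on
$\Ker(\omega)$, so
\begin{equation}\label{eq:signs}
\langle a^t,Be_l\rangle=\rho_t\,\nu(\hy_l),\qquad
b_{kl}=\gamma_k\,\nu(\hy_l)\quad(k\in I_t).
\end{equation}

Assume first that $l\notin I_t$. Then $l\notin I_{t'}$, $v'=A_\eps v$ and
$\omega'v'=q$. Let $k\in J_t$. By \eqref{eq:signs} we have $\eps b_{kl}\le0$. So
$A_\eps e_k=e_k$ and $\omega'e_k=\gamma_kq$. By \eqref{eq:mut} and \eqref{eq:signs}, the
quotient $\hy'_k/\hy_k$ is $1$ if $\nu(\hy_l)=0$, a power of $1+\hy_l$ if
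$\nu(\hy_l)>0$, and a power of $1+\hy_l^{-1}$ if $\nu(\hy_l)<0$. In each case it is
congruent to $1$ modulo $\fp R_\fp$. Thus $k\in J_{t'}$. So far we have used only
$\omega v\neq0$ and $l\notin I_t$, so by symmetry $J_{t'}=J_t$. It follows that
$a^{t'}=A_\eps a^t$ and $\rho_{t'}=\rho_t$.

Now assume that $l\in I_t$. For $k\in I_t\setminus\{l\}$ we have $b_{kl}=0$, hence
$\hy'_k=\hy_k$ and $A_\eps e_k=e_k$. Also $l\in I_{t'}$, and by symmetry $I_{t'}=I_t$.
Equation \eqref{eq:vmut} gives $v'=A_\eps v+e_l=A_\eps(v-e_l)$. Therefore
\[
\omega'v'=(1-\gamma_l)q,\qquad\omega'e_l=-\gamma_lq,\qquad
\omega'e_k=\gamma_kq\quad(k\in I_t\setminus\{l\}).
\]
We have $1-\gamma_l>0$, since $1-\gamma_l\ge\rho_t$ when $\gamma_l>0$. So $J_{t'}$ is
$J_t\setminus\{l\}$ if $\gamma_l>0$, and $J_t\cup\{l\}$ if $\gamma_l<0$. In both cases
$a^{t'}=A_\eps a^t$. Then $\omega'a^{t'}=\rho_tq$ is a positive multiple of
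$\omega'v'$, so $t'$ is bad. The claim is proved.

Thus, if one seed is bad, all seeds are bad. By the claim and \eqref{eq:signs}, the
family $(a^t)$ is then tropical. Since $\fp$ is hidden, all entries of $v^t$ are at
least $1$, so $a^t\ge0$. Lemma~\ref{lem:tropical} gives $a^t=0$. This contradicts
$\omega a^t=\rho_t\,\omega v\ne0$.
\end{proof}

\begin{Lem}\label{lem:kappa}
Suppose that $\fp$ is hidden. For every seed $t$ there is a non-zero linear form
$\kappa$ on $\Gamma$ such that $\kappa(\deg x_{i;t})\ge0$ for all $i$, and
$\nu(f)\ge\kappa(\deg f)$ for all non-zero homogeneous $f\in R$.
\end{Lem}

\begin{proof}
With $J$ and $c$ as in Lemma~\ref{lem:cube}, put $\kappa:=v^t-c\,e_J$. It lies in
$\Ker((B^t)^T)$, so it is a linear form on $\Gamma=\Q^n/B^t\Q^n$, with value $\kappa_i$
on $\deg x_{i;t}$. All entries of $v^t$ are at least $1$, so $\kappa\ge0$. By
Lemma~\ref{lem:jumps}(i), $J$ is not the set of all vertices. Hence $\kappa\ne0$.

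Let $f$ be homogeneous. If $J=\varnothing$, all monomials of $f$ in the seed $t$ have
value $\kappa(\deg f)$, and we are done. Otherwise write
\[
f=\sum_{a\in\Z^J}x^ah_a,\qquad h_a\in\Lambda:=\kk[x_j^{\pm1}\mid j\notin J].
\]
The mutations at the vertices $k\in J$ commute, and their exchange binomials
$x_kx_k'$ lie in $\Lambda$. Each of these is divisible by the irreducible element
$L\in\Lambda$ exactly once. Since $f$ is a Laurent polynomial in the seed obtained by
mutating at all vertices of $J$, we have $h_a\prod_{k\in J}(x_kx'_k)^{a_k}\in\Lambda$.
Hence $h_a=L^{[-|a|]_+}\tilde h_a$ with $\tilde h_a\in\Lambda$. As $L$ has degree $0$,
each monomial of $x^a\tilde h_a$ has degree $\deg f$, and so it has value
$\kappa(\deg f)+c|a|$. Using $0<c\le1$ we get
\[
\nu(x^ah_a)\ge\kappa(\deg f)+c|a|+[-|a|]_+\ge\kappa(\deg f).\qedhere
\]
\end{proof}

\subsection{There are no hidden divisors}\label{ssec:hidden}

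\begin{Prop}\label{prop:hidden}
No prime of height one in $R$ contains all cluster variables.
\end{Prop}

\begin{proof}
Suppose that $\fp$ is hidden. We first show that the degrees of the homogeneous
elements of $R\setminus\fp$ span $\Gamma$. Assume that a non-zero linear form $\alpha$
vanishes on them. Let $H$ be the group of quotients of non-zero homogeneous elements
of $R$, and let $f\in H$ with $\nu(f)=0$. The ideal $\{b\in R\mid bf\in R\}$ is
homogeneous and not contained in $\fp$. So $f$ is a quotient of two homogeneous
elements of $R\setminus\fp$, and $\alpha(\deg f)=0$. Hence $\alpha\circ\deg$ is a
multiple of $\nu$ on $H$. The multiple is non-zero, because the degrees of the $x_i$
span $\Gamma$. Each $1+\hy_{k;t}$ lies in $H$ and has degree $0$, so it has value $0$.
Thus $\nu$ has no jumps, and Corollary~\ref{cor:nojump} gives $v^t=0$, a
contradiction.

Choose homogeneous elements $f_1,\ldots,f_p\in R\setminus\fp$ whose degrees span
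$\Gamma$, and let $\gamma$ be the sum of their degrees. By
Corollary~\ref{cor:degrees} there is a seed $t$ such that $\gamma$ is a non-negative
combination of the $\deg x_{i;t}$. Let $\kappa$ be the linear form of
Lemma~\ref{lem:kappa} for $t$. Then $\kappa(\gamma)\ge0$. On the other hand
$\kappa(\deg f_j)\le\nu(f_j)=0$ for all $j$. Since $\kappa\ne0$, one of these
inequalities is strict. So $\kappa(\gamma)<0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
We use induction on $n$, the case $n=0$ being trivial. There are three steps.

\noindent{\rm(i)}
Suppose that $k$ is isolated. Let $\cU^\circ_\eta$ and $R^\circ_\eta$ be the algebras
for the matrix obtained by deleting $k$. Mutation at $k$ replaces $x_k$ by
$(1+\eta_k)/x_k$ and commutes with all other mutations. Expanding in powers of $x_k$,
we find
\[
\cU_\eta=\bigoplus_{j\in\Z}x_k^j(1+\eta_k)^{[-j]_+}\,\cU^\circ_\eta.
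\]
The same formula for principal coefficients shows that $R_\eta$ is a free
$R^\circ_\eta$-module on the corresponding elements. So the claim follows by
induction. From now on we assume that there are no isolated vertices.

\noindent{\rm(ii)}
Let $A=\kk$ be an algebraically closed field of characteristic $0$. By
Propositions~\ref{prop:domain} and~\ref{prop:normal}, $R=R_\eta$ is a normal
Noetherian subring of $\cU_\eta$. We claim that $\cU_\eta\subseteq R[x_k^{-1}]$ for
every cluster variable $x_k=x_{k;t}$.

Let $B^\dagger$ be obtained from $B^t$ by deleting the vertex $k$. Over the factorial
ring $\kk[x_k^{\pm1}]$, give it the coefficients
$\eta^\dagger_j:=y_{j;t}(\eta)\,x_k^{b_{kj}}$ for $j\ne k$. If $j$ is isolated in
$B^\dagger$, then $b_{kj}\ne0$, so $1+\eta^\dagger_j\ne0$. The Laurent rings of this
pattern are those of the seeds obtained from $t$ without mutating at $k$. Hence
$\cU_\eta\subseteq\cU_{\eta^\dagger}(B^\dagger)$. By induction, the latter algebra is
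spanned over $\kk[x_k^{\pm1}]$ by specializations of elements $Z\in\Upr(B^\dagger)$.

In such a $Z$ substitute $y_{j;t}x_k^{b_{kj}}$ for the $j$th principal coefficient. The
result is a Laurent polynomial over $\Z[y^{\pm1}]$ in the seed $t$ and in its mutations
in all directions $j\ne k$. After multiplication by a high power of $x_k$ it is a
polynomial in $x_k$, so it is also Laurent in the mutation in direction $k$. For a
matrix of full rank, an element which is Laurent in one seed and in all its neighbours
lies in the upper cluster algebra \cite[Corollary~1.7 and Proposition~1.8]{BFZ}. So
the result lies in $\Upr[x_k^{-1}]$. Specializing $y$ to $\eta$ proves the claim.

By Proposition~\ref{prop:hidden}, each prime $\fp$ of height one misses some cluster
variable. Therefore $\cU_\eta\subseteq\bigcap_\fp R_\fp=R$.

\noindent{\rm(iii)}
Let $A$ be arbitrary. The map $R_\eta\to\cU_\eta$ is injective by
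Proposition~\ref{prop:domain}. Let $Z\in\cU_\eta$. By (ii) we have $Z=\sum a_gX_g$ with
coefficients in the algebraic closure of $\Frac(A)$. Since $Z$ and the linearly
independent $X_g$ are defined over $\Frac(A)$, so are the $a_g$. Let $b\in A$ be their
least common denominator, and suppose that a prime element $\pi$ divides $b$. Reducing
$bZ=\sum ba_gX_g$ modulo $\pi$ gives a non-trivial linear relation among the $X_g$ over
$\Frac(A/\pi A)$. This contradicts Proposition~\ref{prop:domain}. Hence all $a_g$ lie
in $A$. \qed

\subsection{Proof of Theorems~\ref{THM1} and~\ref{THM2}}
Take $A=\Z\mathbb{P}$ and $\eta_k=\prod_{i>n}x_i^{b_{ik}}$. By the separation formula
\cite[Theorem~3.7]{FZ}, the cluster variables of $\tB$ agree with the specialized
cluster variables of $\Upr$ up to units of $A$. So $\cU_\eta=\cU(\tB)$, and
Theorem~\ref{THM2} is a special case of Theorem~\ref{thm:general}.

By Theorem~\ref{thm:qin}, the generic Caldero-Chapoton functions with principal
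coefficients form a $\Z[y^{\pm1}]$-basis of $\Upr$. They specialize to
$\cG(Q,W,\tB)$. Hence Theorem~\ref{THM1} follows from Theorem~\ref{THM2}. \qed

\subsection{An example}
Without full rank, a divisor can lie in the zero set of every variable of a cluster.
Let $Q$ be an oriented $3$-cycle and $\eta=(1,1,1)$. With $p:=x_1+x_2+x_3$, the nine
cluster variables are
\[
x_i,\qquad x_i'=\frac{p}{x_i}-1,\qquad x_i''=\frac{p\,x_i}{x_1x_2x_3}\qquad(i=1,2,3),
\]
and they generate $R$. Let $\nu$ be the monomial valuation in the coordinates
$x_1,x_2,p$ with values $1,1,2$. Then $\nu(x_i)=1$ and $\nu(x'_i)=\nu(x''_i)=0$. The
residues of $x_1''$ and $x_2''$ are algebraically independent, so the centre $\fp$ of
$\nu$ has height one. It contains the whole initial cluster.

The function $p/(x_1x_2x_3)=(1+x_1')/(x_2x_3)$ is a Laurent polynomial in the initial
seed and in its three neighbours, but it has a pole along $\fp$. So, unlike in the case
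of full rank, these four seeds do not suffice to define the upper cluster algebra. Here
$\Gamma=\Q$ and $\deg x_i=1$. The homogeneous elements outside $\fp$ have degree at most
$0$. The negative degrees are realized by the cluster $(x_1'',x_2'',x_3'')$, and this
cluster avoids $\fp$.


\begin{thebibliography}{CMMM}

\bibitem[BFZ]{BFZ}
A. Berenstein, S. Fomin, A. Zelevinsky,
\emph{Cluster algebras III: Upper bounds and double Bruhat cells},
Duke Math. J. 126 (2005), 1--52.

\bibitem[CGY]{CGY}
P. Cao, Y. Gyoda, T. Yurikusa,
\emph{Bongartz completion via $c$-vectors},
Int. Math. Res. Not. (2023).

\bibitem[CL1]{CL1}
P. Cao, F. Li,
\emph{Uniform column sign-coherence and the existence of maximal green sequences},
J. Algebraic Combin. 50 (2019).

\bibitem[CL2]{CL2}
P. Cao, F. Li,
\emph{The enough $g$-pairs property and denominator vectors of cluster algebras},
Math. Ann. 377 (2020).

\bibitem[CMMM]{CMMM}
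M.-W. Cheung, T. Magee, T. Mandel, G. Muller,
\emph{Valuative independence and cluster theta reciprocity},
arXiv:2505.09585.

\bibitem[DWZ]{DWZ}
H. Derksen, J. Weyman, A. Zelevinsky,
\emph{Quivers with potentials and their representations I: Mutations},
Selecta Math. 14 (2008), 59--119.

\bibitem[EP]{EP}
D. B. A. Epstein, R. C. Penner,
\emph{Euclidean decompositions of noncompact hyperbolic manifolds},
J. Differential Geom. 27 (1988), 67--80.

\bibitem[F]{F}
J. Fei,
\emph{Ramified quivers with potentials, monodromy characters, and cluster bases I},
arXiv:2610.09868.

\bibitem[FZ]{FZ}
S. Fomin, A. Zelevinsky,
\emph{Cluster algebras IV: Coefficients},
Compos. Math. 143 (2007), 112--164.

\bibitem[GLFS]{GLFS}
C. Gei{\ss}, D. Labardini-Fragoso, J. Schr\"oer,
\emph{Generic Caldero-Chapoton functions with coefficients and applications to surface
cluster algebras},
arXiv:2007.05483.

\bibitem[GLS]{GLS}
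C. Gei{\ss}, B. Leclerc, J. Schr\"oer,
\emph{Generic bases for cluster algebras and the Chamber Ansatz},
J. Amer. Math. Soc. 25 (2012), 21--76.

\bibitem[GSV]{GSV}
M. Gekhtman, M. Shapiro, A. Vainshtein,
\emph{Cluster algebras and Weil-Petersson forms},
Duke Math. J. 127 (2005), 291--311.

\bibitem[GHKK]{GHKK}
M. Gross, P. Hacking, S. Keel, M. Kontsevich,
\emph{Canonical bases for cluster algebras},
J. Amer. Math. Soc. 31 (2018), 497--608.

\bibitem[L]{L}
E. Li,
\emph{Skein and cluster algebras of punctured surfaces},
arXiv:2503.15037.

\bibitem[M]{M}
G. Muller,
\emph{The existence of a maximal green sequence is not invariant under quiver mutation},
Electron. J. Combin. 23 (2016), Paper 2.47.

\bibitem[NZ]{NZ}
T. Nakanishi, A. Zelevinsky,
\emph{On tropical dualities in cluster algebras},
Contemp. Math. 565 (2012), 217--226.

\bibitem[P]{P}
P.-G. Plamondon,
\emph{Generic bases for cluster algebras from the cluster category},
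Int. Math. Res. Not. (2013), 2368--2420.

\bibitem[Q]{Q}
F. Qin,
\emph{Bases for upper cluster algebras and tropical points},
J. Eur. Math. Soc. 26 (2024); arXiv:1902.09507.

\bibitem[RS]{RS}
D. Rupel, S. Stella,
\emph{Dominance regions for rank two cluster algebras},
Ann. Comb. 27 (2023).

\bibitem[Se]{Se}
A. Seidenberg,
\emph{Derivations and integral closure},
Pacific J. Math. 16 (1966), 167--173.

\bibitem[St]{St}
R. Stanley,
\emph{Generalized $H$-vectors, intersection cohomology of toric varieties, and related
results},
Adv. Stud. Pure Math. 11 (1987), 187--213.

\bibitem[Z]{Z}
Y. Zhou,
\emph{Cluster structures and subfans in scattering diagrams},
SIGMA 16 (2020); arXiv:1901.04166.

\end{thebibliography}

\end{document}
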